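\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[Hermitian metrics of semi-positive curvature]
{On K\"ahler manifolds with Hermitian metrics of semi-positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Matsumura's structure theorem for semi-positive holomorphic sectional curvature from K\"ahler metrics to pluriclosed metrics. A compact K\"ahler manifold $X$ carrying such a metric is a locally constant fibration over a flat manifold with rationally connected fiber $F$, and its universal cover is biholomorphically isometric to $\C^m\times F$. In particular, Yang's conjecture on quasi-positive Hermitian metrics holds for pluriclosed metrics. We then show that both the structure theorem and Yang's conjecture are false for general Hermitian metrics: quasi-positive holomorphic sectional curvature implies neither rational connectedness, nor projectivity, nor local triviality of the MRC fibration. Surjectivity of the Albanese map, however, holds for every Hermitian metric of semi-positive holomorphic sectional curvature.
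\end{abstract}

\maketitle

\section{Introduction}

By the work of Howard--Smyth--Wu \cite{HSW81} and Mok \cite{Mok88}, a compact K\"ahler manifold with semi-positive bisectional curvature is built from a flat manifold and a Hermitian symmetric one. The corresponding theory for holomorphic sectional curvature began with Yau's conjecture that positivity forces rational connectedness, proved by Heier--Wong \cite{HW20} for projective manifolds and by Yang \cite{Yan18} in general. Matsumura \cite{Mat22} then showed that a projective manifold with a K\"ahler metric of semi-positive holomorphic sectional curvature is a locally trivial family of rationally connected manifolds over a flat base, and that its universal cover splits isometrically. Projectivity was later removed from the hypotheses, by Zhang--Zhang \cite{ZZ23} in the quasi-positive case and by Matsumura \cite{Mat25} in general (see also \cite{ZZ25}).

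This paper concerns the remaining hypothesis, that the \emph{metric} is K\"ahler. For a Hermitian metric, curvature always refers to the Chern connection. The holomorphic sectional curvature is \emph{quasi-positive} if it is semi-positive everywhere and positive in all directions at some point. Yang \cite[Conjecture 1.9]{Yan20} conjectured that a compact K\"ahler manifold with a Hermitian metric of quasi-positive holomorphic sectional curvature is projective and rationally connected. This is known for conformally K\"ahler metrics whose curvature is positive everywhere \cite{ZZ25}, and for K\"ahler-like metrics, which turn out to be K\"ahler \cite{LR26}. For \emph{pluriclosed} metrics, that is, those whose fundamental form satisfies $\partial\dbar\omega=0$, Tang \cite{Tan24} obtained projectivity in dimension four assuming quasi-positive real bisectional curvature, and Broder--Tang \cite{BT25} treated identically vanishing holomorphic sectional curvature. On the negative side, the Wu--Yau theorem has been extended first to pluriclosed metrics \cite{BS23} and then to all Hermitian metrics \cite{Tan26, Wan26}.

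Our main result is that the entire structure theorem of \cite{Mat22, Mat25} holds for pluriclosed metrics, in every dimension. Throughout, manifolds are connected, and a K\"ahler manifold is one that admits some K\"ahler metric.

\begin{theo}\label{thm-main}
Let $X$ be a compact K\"ahler manifold and let $g$ be a pluriclosed Hermitian metric on $X$ with semi-positive holomorphic sectional curvature.
\begin{enumerate}
\item There is a locally trivial holomorphic fibration $\phi\colon X\to Y$ whose fiber $F$ is projective and rationally connected, and whose base has a flat K\"ahler metric $g_Y$. Thus $Y$ is a finite \'etale quotient of a torus, and $\phi$ is a maximal rationally connected \textup{(MRC)} fibration.
\item With $m=\dim Y$, the universal cover of $X$ is $\C^m\times F$, and $X=(\C^m\times F)/\pi_1(Y)$ for a representation $\pi_1(Y)\to\Aut(F)$. In particular, $\pi_1(X)$ contains $\mathbb Z^{2m}$ with finite index.
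\item The pull-back of $g$ to $\C^m\times F$ is the product of the pull-back of $g_Y$ and a pluriclosed metric $g_F$ on $F$ with semi-positive holomorphic sectional curvature.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor-main}
A compact K\"ahler manifold with a pluriclosed metric of quasi-positive holomorphic sectional curvature is projective and rationally connected.
\end{cor}

In view of \cite{Tan26, Wan26}, one might expect the word ``pluriclosed'' to be superfluous. It is not. The next theorem disproves both conclusions of Yang's conjecture, as well as each of the three parts of Theorem \ref{thm-main} for general Hermitian metrics.

\begin{theo}\label{thm-ex}
Each of the following manifolds admits a Hermitian metric with quasi-positive holomorphic sectional curvature:
\begin{enumerate}
\item the bundle $\PP(\OO_A\oplus L)$, for any ample line bundle $L$ on any abelian variety $A$;
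\item a compact K\"ahler fivefold that is not projective;
\item a projective threefold with a smooth morphism onto an elliptic curve, whose general fiber is $\PP^1\times\PP^1$ and which has the Hirzebruch surface $\mathbb F_2$ as a special fiber.
\end{enumerate}
When $A$ is an elliptic curve, the metric in $(1)$ is conformally K\"ahler.
\end{theo}

The curvature of these metrics has zeros. We do not decide whether an arbitrary Hermitian metric whose holomorphic sectional curvature is positive \emph{everywhere} forces a compact K\"ahler manifold to be rationally connected. One consequence of the structure theorem does hold without any condition on the torsion.

\begin{theo}\label{thm-alb}
If a compact K\"ahler manifold admits a Hermitian metric with semi-positive holomorphic sectional curvature, then its Albanese map is surjective.
\end{theo}

The proof of Theorem \ref{thm-main} starts, as in \cite{HW20, Mat22, ZZ23, ZZ25}, from a Bochner inequality for the norm $u$ of a volume form pulled back from the base of the MRC fibration. This inequality controls only the horizontal directions. The cited papers compensate by integrating by parts against powers of $\omega$, but the higher powers of a pluriclosed form need not be $\partial\dbar$-closed. We instead study the set where $u$ is maximal, show that it is a union of flat leaves, and solve Monge--Amp\`ere equations whose right-hand sides concentrate on it. The result is an inequality between intersection numbers that can hold only if $u$ is constant. The combination of a Monge--Amp\`ere equation with H\"older's inequality is modelled on the bigness criteria of Chiose, Xiao and Popovici \cite{Chi13, Xia13, Pop14}. The use of the pluriclosed condition to compare curvature terms pointwise goes back at least to \cite{BS23}.

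\section{Preliminaries}

We write $dd^c=\sqrt{-1}\partial\dbar$. For a $2$-form $\theta$ and a $(1,0)$-vector $x$, put $\theta[x]=-\sqrt{-1}\,\theta(x,\bar x)$. This depends only on the $(1,1)$-part of $\theta$, and $\omega[x]=|x|^2$. For a subspace $V\subset T_{X,x}$ with orthonormal basis $e_1,\dots,e_m$, put $\tr_V\theta=\sum_k\theta[e_k]$, and let $V_\R$ be the corresponding space of real tangent vectors.

\subsection{Curvature and torsion}

Let $D$ be the Chern connection of a Hermitian metric $g$. Its torsion $T$ has no $(1,1)$-part. In coordinates, the torsion and the curvature are
\[
\langle T(\partial_i,\partial_k),\partial_l\rangle=\partial_ig_{k\bar l}-\partial_kg_{i\bar l},\qquad
R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+g^{p\bar q}\,\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l}.
\]
We put $H(v)=R(v,\bar v,v,\bar v)$, so that the holomorphic sectional curvature is $H(v)/|v|^4$. The first Bianchi identity reads
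\begin{equation}\label{eq-bianchi}
R(x,\bar y,z,\bar w)-R(z,\bar y,x,\bar w)=-\langle (D_{\bar y}T)(x,z),w\rangle .
\end{equation}
If $g$ is pluriclosed, the second derivatives cancel when $R_{i\bar jk\bar l}$ is alternated in $i,k$ and in $j,l$. Hence
\begin{equation}\label{eq-skt}
R(x,\bar x,y,\bar y)+R(y,\bar y,x,\bar x)-2\re R(y,\bar x,x,\bar y)=|T(x,y)|^2 .
\end{equation}

\begin{lemm}\label{lem-alg}
Suppose that $g$ is pluriclosed and $H\geq0$.
\begin{enumerate}
\item If $e_1,\dots,e_m$ is an orthonormal basis of $V\subset T_{X,x}$, then $\sum_{i,k}R(e_i,\bar e_i,e_k,\bar e_k)\geq 0$. Equality implies $H|_V=0$ and $T|_{V\times V}=0$.
\item If $H(e)=0$, then every vector $\xi$ at the same point satisfies
\[
R(\xi,\bar\xi,e,\bar e)\geq\tfrac34|T(e,\xi)|^2+\re\langle(D_{\bar e}T)(e,\xi),\xi\rangle .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(1) For independent standard complex Gaussians $c_k$, the mean of $H(\sum c_ke_k)$ is $\sum_{i,k}(R_{i\bar ik\bar k}+R_{i\bar kk\bar i})$. By \eqref{eq-skt} this equals $2\sum_{i,k}R_{i\bar ik\bar k}-\frac12\sum_{i,k}|T(e_i,e_k)|^2$.

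(2) Put $a=R(\xi,\bar\xi,e,\bar e)$, $b=R(e,\bar e,\xi,\bar\xi)$, $c=\re R(\xi,\bar e,e,\bar\xi)$, and let $d$ be the last term in the statement. The mean of $H(e+t\xi)$ over the circle $|t|=r$ is $r^2(a+b+2c)+r^4H(\xi)$, so $a+b+2c\geq0$. By \eqref{eq-bianchi} and \eqref{eq-skt}, we have $c=b+d$ and $a+b-2c=|T(e,\xi)|^2$. Therefore $a+b+2c=4a-4d-3|T(e,\xi)|^2$.
\end{proof}

Let $W\subset T_X$ be a holomorphic subbundle and $V=W^\perp$. The Chern connection of $T_X/W$ defines a connection $\nabla$ on $V$. For a section $e$ of $V$ we have $De=\nabla e+Be$, where $B$ is a $(0,1)$-form with values in $\operatorname{Hom}(V,W)$. The curvature of $\nabla$ has type $(1,1)$ and is given by the Gauss--Codazzi formula
\begin{equation}\label{eq-gauss}
R^\nabla(x,\bar y,e,\bar e')=R(x,\bar y,e,\bar e')+\langle B_{\bar y}e,B_{\bar x}e'\rangle .
\end{equation}
The subbundle $V$ is holomorphic exactly when $B=0$.

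\subsection{Pluriclosed metrics and K\"ahler classes}

We use two theorems of Demailly--P\u aun \cite{DP04} about a compact K\"ahler manifold. First, the K\"ahler cone is a connected component of the set of real $(1,1)$-classes $\alpha$ such that $\int_Z\alpha^{\dim Z}>0$ for all irreducible analytic subsets $Z$. Second, a nef class with positive top self-intersection contains a K\"ahler current.

For a $(2,0)$-form $\sigma$ on a Hermitian vector space of dimension $d$, put $\Pi(\sigma)=\sum_{r\geq0}|\sigma^r/r!|^2\geq1$. Expanding by type gives
\begin{equation}\label{eq-pf}
(\omega+\sigma+\bar\sigma)^d=\Pi(\sigma)\,\omega^d .
\end{equation}
The next lemma is known (cf.\ \cite{Chi14}).

\begin{lemm}\label{lem-class}
Let $\omega$ be a pluriclosed metric on a compact K\"ahler manifold. There is a $(2,0)$-form $\sigma$ such that $\Omega=\omega+\sigma+\bar\sigma$ is closed and cohomologous to a K\"ahler form $\omega_0$.
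\end{lemm}

\begin{proof}
The form $\partial\omega$ is $d$-closed, so the $\partial\dbar$-lemma gives a $(1,0)$-form $\gamma$ with $\partial\omega=\partial\dbar\gamma$. The real $(1,1)$-form $\omega'=\omega-\dbar\gamma-\partial\bar\gamma$ is closed. With $\sigma=\partial\gamma$, we have $\Omega=\omega'+d(\gamma+\bar\gamma)$. Take any K\"ahler form $\omega''$. By \eqref{eq-pf} for the metric $\omega+t\omega''$, we have $\int_Z(\Omega+t\omega'')^{\dim Z}>0$ for all $Z$ and all $t\geq0$. The class of $\omega'+t\omega''$ is K\"ahler for large $t$, hence also for $t=0$.
\end{proof}

\subsection{MRC fibrations and foliations}

We need the following results.

\begin{lemm}[\cite{Cam92, KMM92, GHS03, BDPP13, Ou25}]\label{lem-mrc}
A compact K\"ahler manifold $X$ has a dominant almost holomorphic map $X\dashrightarrow Y$ to a compact K\"ahler manifold such that the general fiber is rationally connected, and either $Y$ is a point or $K_Y$ is pseudo-effective.
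\end{lemm}

Ou's theorem \cite{Ou25}, that a non-uniruled compact K\"ahler manifold has pseudo-effective canonical bundle, is needed here only when $X$ is not projective.

\begin{lemm}[{\cite[Corollary 2.11 and Theorem 3.17]{Hor07}}]\label{lem-fol}
Let $X$ be a compact K\"ahler manifold, and let $W\subset T_X$ be an integrable holomorphic subbundle with a compact rationally connected leaf $F$. Then the leaves of $W$ are the fibers of a holomorphic submersion $X\to Y$. If $W$ has an integrable holomorphic complement $V$, then $X=(Y_{\rm univ}\times F)/\pi_1(Y)$ for a representation $\pi_1(Y)\to\Aut(F)$, and $V$ and $W$ lift to the tangent bundles of the two factors.
\end{lemm}

\begin{lemm}[{\cite[Th\'eor\`eme 2.1]{Bon69}}]\label{lem-bony}
Let $M$ be a closed subset of a manifold and $Z$ a smooth real vector field. Suppose that $Z\rho(x)=0$ whenever $x\in M$ and $\rho$ is a smooth function with $\rho(x)=0$ and $\rho<0$ on $M\setminus\{x\}$ near $x$. Then every integral curve of $Z$ that meets $M$ lies in $M$.
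\end{lemm}

\section{Proof of the main result}

Theorem \ref{thm-main} will follow from Lemma \ref{lem-fol} once the tangent bundle has been split along the MRC fibration. The splitting is provided by the next theorem. In its proof, Steps 1 and 2 introduce the function $u$ and describe its maximum set, Steps 3 and 4 show that $u$ is constant, and Step 5 removes the second fundamental form and the mixed torsion.

\begin{theo}\label{thm-key}
Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $g$ be a pluriclosed metric on $X$ with $H\geq0$. Let $\phi\colon X\dashrightarrow Y$ be a dominant meromorphic map to a compact complex manifold of dimension $m\geq1$ with $K_Y$ pseudo-effective.

Then the generic kernel of $d\phi$ extends to a holomorphic subbundle $W\subset T_X$. Its orthogonal complement $V$ is holomorphic, and both $V$ and $W$ are integrable. Locally, $(X,g)$ is the Hermitian product of a leaf of $V$, which is flat K\"ahler, and a leaf of $W$.
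\end{theo}

\begin{proof}
Let $\omega$ be the fundamental form of $g$, and take $\sigma,\Omega,\omega_0$ from Lemma \ref{lem-class}.

\medskip\noindent
\emph{Step 1: the Bochner inequality.}
Choose a modification $\tau\colon\Gamma\to X$, with $\Gamma$ smooth, such that $\bar\phi=\phi\circ\tau$ is holomorphic. The line bundle $\mathcal L=(\tau_*\bar\phi^*K_Y)^{\vee\vee}$ equals $\phi^*K_Y$ outside an analytic set of codimension at least two. Holomorphic and plurisubharmonic (psh) functions extend across such sets. So pull-back of forms gives a non-zero map $\mathcal L\to\Lambda^mT_X^\vee$, and a singular metric on $K_Y$ with psh weights induces one on $\mathcal L$.

For a local generator of $\mathcal L$, let $\eta$ be its image and $e^{-\varphi}$ its squared norm, so that $\varphi$ is psh. The function and the form
\[
u=e^\varphi|\eta|_g^2,\qquad \beta=(\sqrt{-1})^{m^2}e^\varphi\,\eta\wedge\bar\eta
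\]
are globally defined and bounded, and $u$ is upper semi-continuous. We normalize so that $\max u=1$. As $\log u$ is quasi-psh, the essential supremum of $u$ is also $1$, and $dd^cu\geq-C\omega$ for a constant $C$. The form $\beta$ is the pull-back of a bounded measurable top-degree form on $Y$. Integration along the fibers of $\bar\phi$ therefore gives
\begin{equation}\label{eq-coh}
\int_X\beta\wedge\theta^{n-m}=\int_X\beta\wedge\Omega^{n-m}
\end{equation}
for every closed form $\theta$ cohomologous to $\Omega$.

On the Zariski open set $X_o=\{\eta\neq0\}$, the form $\eta$ is decomposable, and its kernel is an integrable holomorphic subbundle $W$ of corank $m$. Put $V=W^\perp$ and let $e_1,\dots,e_m$ denote an orthonormal basis of $V$. Since $\eta$ generates $\det(T_X/W)^\vee$, formula \eqref{eq-gauss} shows that $\Theta=dd^c\log|\eta|_g^2$ satisfies
\begin{equation}\label{eq-theta}
\Theta[x]=\sum_k\big(R(x,\bar x,e_k,\bar e_k)+|B_{\bar x}e_k|^2\big).
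\end{equation}
By Lemma \ref{lem-alg}(1), $\tr_V\Theta\geq0$. Define $Lf=\tr_Vdd^cf$ on $X_o$. Regularizing $\varphi$ locally gives $dd^cu\geq u\Theta$, so $Lu\geq0$ on $X_o$ in the sense of distributions. Moreover, for a smooth function $f$, the sub-mean value inequality for $\varphi$ shows that
\begin{equation}\label{eq-max}
Lf(x)\leq-\tr_V\Theta(x)\leq 0\quad\text{if $\log u+f$ has a local maximum at $x\in X_o$.}
\end{equation}

\medskip\noindent
\emph{Step 2: the maximum set.}
The set $M=\{u=1\}$ is a non-empty compact subset of $X_o$. By \eqref{eq-max} with $f=0$, we have $\tr_V\Theta=0$ on $M$. Thus, by \eqref{eq-theta} and Lemma \ref{lem-alg}(1),
\begin{equation}\label{eq-van}
H|_V=0,\qquad T|_{V\times V}=0,\qquad B_{\bar v}=0\ \ (v\in V)\qquad\text{on }M.
\end{equation}

We claim that the flow of any local section of $V_\R$ preserves $M$. Let $x$ and $\rho$ be as in Lemma \ref{lem-bony}, and suppose that $\partial\rho|_{V_x}\neq0$. For large $K$, the function $b=e^{K\rho}-1$ satisfies $Lb>0$ on a small closed ball $\overline U$ around $x$. The compact set $\partial U\cap\{b\geq0\}$ does not meet $M$, so $\log u+\delta b<0$ on $\partial U$ for small $\delta>0$. This function vanishes at $x$, and hence has a maximum inside $U$. That contradicts \eqref{eq-max}, so the claim follows from Lemma \ref{lem-bony}.

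Let $P\to X_o$ be the bundle of unitary frames of $V$ and $P_M$ its restriction to $M$. Let $E_k$ be the complex vector field on $P$ whose value at a frame $(e_1,\dots,e_m)$ is the $\nabla$-horizontal lift of $e_k$. For $z\in\C^m$, put $E_z=\sum_k(z_kE_k+\bar z_k\bar E_k)$. An integral curve of $E_z$ projects to a curve that is locally an integral curve of a section of $V_\R$. Hence the flow of $E_z$ preserves the compact set $P_M$, and its time-one map $\Phi_z$ is defined and smooth near $P_M$.

Given $x\in M$, extend a unitary frame of $V_x$ so that $\nabla e_k=0$ at $x$. By \eqref{eq-van}, at $x$ we have
\begin{equation}\label{eq-frame}
D_{e_i}e_k=D_{\bar e_i}e_k=0,\qquad [e_i,e_k]=[e_i,\bar e_k]=0 .
\end{equation}
The function $\langle T(e_i,e_k),e_l\rangle$ on $P$ vanishes on $P_M$, and so does its derivative along $\bar E_j$. By \eqref{eq-frame} this means that
\begin{equation}\label{eq-dt}
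\langle(D_{\bar e_j}T)(e_i,e_k),e_l\rangle=0\qquad\text{on }M.
\end{equation}
By \eqref{eq-bianchi}, the restriction of $R$ to $V$ has the K\"ahler symmetries on $M$. Since $H|_V=0$, this restriction vanishes. By \eqref{eq-gauss}, the curvature of $\nabla$ then vanishes on $V_\R\times V_\R$ at points of $M$.

This curvature is the vertical part of $[E_z,E_w]$, up to sign, and the horizontal part vanishes on $P_M$ by \eqref{eq-frame}. So $[E_z,E_w]=0$ along the invariant set $P_M$. The flows therefore commute there, and $\Phi_{z+w}=\Phi_z\circ\Phi_w$ on $P_M$. We deduce the following statement by a Liouville argument of Choquet--Deny type.

\smallskip\noindent
\textbf{Claim.} \emph{Let $\mu$ be a probability measure on $M$ with $\int Lf\,d\mu=0$ for all $f\in C^\infty(X)$. Then $\int\tr_V(d\gamma)\,d\mu=0$ for every smooth $1$-form $\gamma$ on $X$.}
\smallskip

Indeed, \eqref{eq-frame} gives
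\begin{equation}\label{eq-div}
d\gamma(e_k,\bar e_k)=E_k\big(\gamma(\bar e_k)\big)-\bar E_k\big(\gamma(e_k)\big)\qquad\text{on }P_M.
\end{equation}
Taking $\gamma=\dbar f$, we see that the $U(m)$-invariant operator $\mathcal D=\sum_kE_k\bar E_k$ satisfies $\mathcal Df=Lf$ on $P_M$ for $f\in C^\infty(X)$. Lift $\mu$ to a measure $\tilde\mu$ on $P_M$ using Haar measure. Averaging over $U(m)$ shows that $\int\mathcal Dh\,d\tilde\mu=0$ for every smooth function $h$ near $P_M$. For such $h$, the function $G(z)=\int h\circ\Phi_z\,d\tilde\mu$ is smooth and bounded on $\C^m$, and
\[
\sum_k\frac{\partial^2G}{\partial z_k\partial\bar z_k}(z)=\int\mathcal D(h\circ\Phi_z)\,d\tilde\mu=0 .
\]
Hence $G$ is constant, so $\int E_kh\,d\tilde\mu=\int\bar E_kh\,d\tilde\mu=0$. The Claim follows from \eqref{eq-div}.

\medskip\noindent
\emph{Step 3: volume forms concentrating on $M$.}
Fix $\chi\in C_c^\infty(X_o)$ with $0\leq\chi\leq1$ and $\chi=1$ near $M$. Let $\mathcal P$ be the set of smooth functions $\psi$ with $\omega_0+dd^c\psi\geq0$ and $\max\psi=0$; it is bounded in $L^1(X)$. For each $j\geq1$, we construct a smooth positive volume form $\mu_j$ of mass one such that
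\begin{equation}\label{eq-muj}
\int_Xu\,\mu_j\geq1-\frac2j,\qquad\int_X\chi L\psi\;\mu_j\leq\frac1j\quad\text{for all }\psi\in\mathcal P.
\end{equation}

Choose a smooth positive volume form $\nu_j$ of mass one with $\int u\,\nu_j\geq1-1/j$. For $\lambda>0$, consider the elliptic operator $L_\lambda=\chi L+\lambda^2\Delta$ on $X$, where $\Delta=\tr_{T_X}dd^c$. By the maximum principle and the Fredholm alternative, $\lambda-L_\lambda$ is invertible on $C^\infty(X)$, and its inverse preserves non-negativity. The same is then true of the adjoint, acting on top-degree forms. So $\mu_j=\lambda(\lambda-L_\lambda^*)^{-1}\nu_j$ is smooth and non-negative. At a zero of $\mu_j$ we would have $L_\lambda^*\mu_j\geq0$, contradicting $\nu_j>0$. Thus $\mu_j>0$. By construction,
\[
\int_XL_\lambda f\;\mu_j=\lambda\int_Xf\,(\mu_j-\nu_j)
\]
for every distribution $f$. The choice $f=1$ shows that $\mu_j$ has mass one.

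There is a constant $C'$ with $\Delta u\geq-C'$ and $\Delta\psi\geq-C'$ for all $\psi\in\mathcal P$. Using $\chi Lu\geq0$ and $\psi\leq0$, we get
\[
\int_Xu\,\mu_j\geq\int_Xu\,\nu_j-C'\lambda,\qquad
\int_X\chi L\psi\;\mu_j\leq C'\lambda^2+\lambda\int_X|\psi|\,\nu_j .
\]
For $\lambda$ small, depending only on $j$, this gives \eqref{eq-muj}.

After passing to a subsequence, $\mu_j$ converges weakly to a probability measure $\mu$. Upper semi-continuity gives $\int u\,d\mu\geq1$, so $\mu$ is supported on $M$. For any smooth real function $f$ and small $\delta>0$, both $\delta f$ and $-\delta f$ belong to $\mathcal P$ up to additive constants. Hence $\int Lf\,d\mu=0$, and the Claim applies. Since $\omega_0-\Omega$ is exact and $\tr_V\Omega=m$, we obtain
\begin{equation}\label{eq-lim}
\lim_j\int_X\chi\,\tr_V\omega_0\;\mu_j=m,\qquad\lim_j\int_X\chi u\,\mu_j=1 .
\end{equation}

\medskip\noindent
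\emph{Step 4: the function $u$ is constant.}
By Yau's theorem \cite{Yau78}, there is $\psi_j\in\mathcal P$ such that $\omega_j=\omega_0+dd^c\psi_j$ is a K\"ahler form with $\omega_j^n=(\int_X\Omega^n)\,\mu_j$. By \eqref{eq-muj} and \eqref{eq-lim},
\begin{equation}\label{eq-trace}
\limsup_j\int_X\chi\,\tr_V\omega_j\;\mu_j\leq m .
\end{equation}
Here $V$ and $\tr_V$ are still defined by $g$. Put $u_j=e^\varphi|\eta|^2_{\omega_j}$, so that $u_j\,\omega_j^n=\binom nm\beta\wedge\omega_j^{n-m}$. By \eqref{eq-coh}, and by \eqref{eq-pf} applied to $W$ and to $T_X$,
\[
\int_Xu_j\,\mu_j=\frac{\binom nm\int_X\beta\wedge\Omega^{n-m}}{\int_X\Omega^n}
=\frac{\int_{X_o}u\,\Pi(\sigma|_W)\,\omega^n}{\int_{X_o}\Pi(\sigma)\,\omega^n}=:c .
\]
On $X_o$, Hadamard's inequality and the inequality of arithmetic and geometric means give
\[
u=e^\varphi|\eta(e_1,\dots,e_m)|^2\leq u_j\prod_k\omega_j[e_k]\leq u_j\Big(\frac{\tr_V\omega_j}m\Big)^m .
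\]
Since $u\leq1$ and $\chi\leq1$, H\"older's inequality yields
\[
\int_X\chi u\,\mu_j\leq\int_X\chi u^{\frac1{m+1}}\mu_j\leq c^{\frac1{m+1}}\Big(\frac1m\int_X\chi\,\tr_V\omega_j\;\mu_j\Big)^{\frac m{m+1}} .
\]
Letting $j\to\infty$ and using \eqref{eq-lim} and \eqref{eq-trace}, we find $c\geq1$.

On the other hand, $u\leq1$, and $\Pi(\sigma|_W)\leq\Pi(\sigma)$ term by term. By the formula for $c$, we must have $u=1$ and $|\sigma|_W|=|\sigma|$ almost everywhere. As $M$ is closed, we conclude that
\[
M=X_o=X,\qquad \sigma(v,\cdot)=0\quad\text{for all }v\in V .
\]
In particular, $W$ is a subbundle on all of $X$, the identities of Step 2 hold everywhere, and $\Theta=-dd^c\varphi\leq0$.

\medskip\noindent
\emph{Step 5: the splitting.}
The distribution $V_\R$ is integrable by \eqref{eq-frame}, and so is $W_\R$. Thus they are the factors of local smooth product charts. By Step 4, we have $\Omega=\Omega_V+\Omega_W$, where $\Omega_V$ annihilates $W_\R$ and equals $\omega$ on $V_\R$, while $\Omega_W$ annihilates $V_\R$. In a product chart, each term of $d\Omega_V$ contains at least two differentials of the $V$-variables, and each term of $d\Omega_W$ contains at most one. Since $d\Omega=0$, both forms are closed. Stokes' theorem for $d\gamma\wedge\Omega_V^{m-1}\wedge\Omega_W^{n-m}$ now gives
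\begin{equation}\label{eq-stokes}
\int_X\tr_V(d\gamma)\,\Omega^n=0\qquad\text{for every complex $1$-form }\gamma .
\end{equation}

Let $\vartheta$ be the $(1,0)$-form defined by $\vartheta(x)=\tr T(x,\cdot)$, and let $\xi_1,\dots,\xi_{n-m}$ be an orthonormal basis of $W$. By \eqref{eq-dt},
\[
d\vartheta(\bar e_k,e_k)=(D_{\bar e_k}\vartheta)(e_k)=\sum_a\langle(D_{\bar e_k}T)(e_k,\xi_a),\xi_a\rangle .
\]
Since $H(e_k)=0$, formula \eqref{eq-theta} and Lemma \ref{lem-alg}(2) give
\[
0\geq\sum_a\Theta[\xi_a]\geq\sum_{a,k}\Big(|B_{\bar\xi_a}e_k|^2+\tfrac34|T(e_k,\xi_a)|^2\Big)+\re\sum_kd\vartheta(\bar e_k,e_k).
\]
Integrate against the positive volume form $\Omega^n$. The last term contributes nothing by \eqref{eq-stokes}. Together with \eqref{eq-van}, this proves $B=0$ and $T(V,\cdot)=0$.

Hence $V$ is an integrable holomorphic subbundle. Take local holomorphic coordinates $(z,w)$ in which $V$ and $W$ are spanned by the $\partial/\partial z_i$ and the $\partial/\partial w_a$, respectively. Then $g_{i\bar a}=0$, and the equation $T(\partial_i,\partial_a)=0$ says that $\partial_ig_{a\bar b}=0$ and $\partial_ag_{i\bar j}=0$. So $g$ is a local product. Its first factor has zero torsion and zero curvature by Step 2.
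\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{cor-main}]
A rationally connected compact K\"ahler manifold is projective and simply connected. So there is nothing to prove if the base in Lemma \ref{lem-mrc} is a point. Otherwise, apply Theorem \ref{thm-key} to the map of Lemma \ref{lem-mrc}. A general fiber $F$ is a compact rationally connected leaf of $W$. Lemma \ref{lem-fol} gives a submersion $\phi\colon X\to Y$, onto a possibly different base, with $X=(Y_{\rm univ}\times F)/\pi_1(Y)$.

Since $g$ is locally a product along $V\oplus W$, its pull-back to $Y_{\rm univ}\times F$ is a product metric. The metric on the first factor is flat, K\"ahler and $\pi_1(Y)$-invariant, so it descends to a flat K\"ahler metric $g_Y$. Therefore $Y_{\rm univ}=\C^m$, and Bieberbach's theorem shows that a torus is a finite \'etale cover of $Y$. The metric $g_F$ on the second factor inherits from $g$ both the pluriclosed condition and the sign of $H$. As $F$ is simply connected, $\C^m\times F$ is the universal cover of $X$. This proves Theorem \ref{thm-main}. If $H$ is quasi-positive, then $m=0$ and $X=F$.
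\end{proof}

\begin{rem}
It suffices to assume in Theorem \ref{thm-main} that $X$ is bimeromorphic to a compact K\"ahler manifold, since such a manifold is K\"ahler once it has a pluriclosed metric \cite[Theorem 2.2]{Chi14}. Some assumption on $X$ is necessary: the metric $|dz|^2/|z|^2$ on the standard Hopf surface is pluriclosed and has $H\geq0$. Also, the metric $g$ in the theorem need not be K\"ahler. For example, take the product of a flat torus and $\PP^2$ with a small non-closed perturbation $\omega_{FS}+\dbar\gamma+\partial\bar\gamma$ of the Fubini--Study form.
\end{rem}

\section{Arbitrary Hermitian metrics}

\subsection{Proof of Theorem \ref{thm-ex}}

Let $(F,g_F)$ be a simply connected compact manifold with a K\"ahler metric. Suppose that $(\C^*)^r$ acts holomorphically on $F$ and that $(S^1)^r$ acts by isometries. Let $Z_1,\dots,Z_r$ be the holomorphic vector fields such that $e^s$ acts as the time-one map of $\sum s_jZ_j$. There are $(S^1)^r$-invariant real functions $q_j$, the moment maps, with $\partial q_j=\langle\,\cdot\,,Z_j\rangle$.

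Let $A$ be a complex torus with a flat K\"ahler metric, and let $L_1,\dots,L_r$ be Hermitian line bundles on $A$ with translation-invariant curvature forms $-\kappa_1,\dots,-\kappa_r$. They determine a principal $(\C^*)^r$-bundle. Let $X\to A$ be the associated bundle with fiber $F$.

Local holomorphic frames $s_j$ of $L_j$ trivialize $X$. Put $\rho_j=\log|s_j|^2$, so that $dd^c\rho_j=\kappa_j$. For a tangent vector $v=(x,\dot w)$ at a point $(y,w)$ of this trivialization, put
\[
\tilde w=e^{\rho(y)/2}\cdot w,\qquad
\xi=(e^{\rho(y)/2})_*\Big(\dot w+\sum_j\partial\rho_j(x)Z_j(w)\Big)\in T_{F,\tilde w}.
\]
If $s_j$ is replaced by $e^{f_j}s_j$, then $w$ becomes $e^{-f}\cdot w$, and the pair $(\tilde w,\xi)$ is moved by the isometry $e^{-\sqrt{-1}\operatorname{Im}f}$. Hence, for small $\varepsilon>0$, the formula
\begin{equation}\label{eq-metric}
|v|_g^2=|x|^2+\varepsilon\Big(|\xi|^2_{g_F}-3\sum_jq_j(\tilde w)\,\kappa_j[x]\Big)
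\end{equation}
defines a Hermitian metric $g$ on $X$. With $+1$ in place of $-3$, this would be the classical K\"ahler metric given by minimal coupling. The coefficient $-3$ cancels the mixed terms in the following estimate.

\begin{prop}\label{prop-ex}
The metric \eqref{eq-metric} satisfies
\[
H_g(v)\geq\varepsilon\Big(H_{g_F}(\xi)+2\Big|\sum_j\kappa_j[x]\,Z_j(\tilde w)\Big|^2_{g_F}\Big).
\]
\end{prop}

\begin{proof}
For a holomorphic curve $c(\zeta)$ with $c'(0)=v$, we have
\[
\partial_\zeta\partial_{\bar\zeta}|c'|_g^2=|D_\zeta c'|_g^2-H_g(c').
\]
So $H_g(v)$ is at least the negative of the coefficient of $|\zeta|^2$ in the Taylor expansion of $|c'|_g^2$.

Choose the frames so that $\rho_j(y+x')=\kappa_j[x']$ in linear coordinates on $A$. At the given point we then have $\tilde w=w$ and $\xi=\dot w$. Take K\"ahler normal coordinates on $F$ centered at $w$, and let $c(\zeta)=(y+\zeta x,\zeta\xi)$. Put $Z=\sum\kappa_j[x]Z_j$ and $q=\sum\kappa_j[x]q_j$. Along $c$, the element $e^{\rho/2}$ is the flow of $Z$ at time $|\zeta|^2/2$, and $\sum\partial\rho_j(x)Z_j=\bar\zeta Z$. Therefore
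\begin{align*}
\tilde w(\zeta)&=\zeta\xi+\tfrac12|\zeta|^2Z(0)+O(|\zeta|^3),\\
\xi(\zeta)&=\xi+\bar\zeta Z(0)+\tfrac32|\zeta|^2\,\partial_\xi Z(0)+O(|\zeta|^3).
\end{align*}
Since $q_{\bar b}=(g_F)_{a\bar b}Z^a$, the number $h=\langle\partial_\xi Z(0),\xi\rangle=dd^cq[\xi]$ is real. The coefficient of $|\zeta|^2$ in $|\xi(\zeta)|^2_{g_F}$ is $-H_{g_F}(\xi)+|Z(0)|^2+3h$, and that in $q(\tilde w(\zeta))$ is $h+|Z(0)|^2$. By \eqref{eq-metric}, the coefficient of $|\zeta|^2$ in $|c'|_g^2$ is $-\varepsilon\big(H_{g_F}(\xi)+2|Z(0)|^2\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
(1) Take $r=1$, $L_1=L$, and $F=\PP^1$ with the Fubini--Study metric and $Z_1=w\,\partial/\partial w$. Since $\kappa_1$ is definite, Proposition \ref{prop-ex} shows that $H_g\geq0$, and that $H_g$ is positive in all directions outside the two sections $w=0$ and $w=\infty$.

Suppose that $A$ is a curve with flat form $\omega_A$, and write $\kappa_1=k\omega_A$. Put $t=\log|w|^2+\rho_1$, $q=e^t/(1+e^t)$ and $a=1-3\varepsilon kq$. Then
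\[
\omega=a\,\omega_A+\varepsilon q'(t)\sqrt{-1}\,\partial t\wedge\dbar t .
\]
For a function $f(t)$, we have $d(f\omega)=\big((fa)'-\varepsilon kq'f\big)\,dt\wedge\omega_A$. This vanishes for $f=a^{-4/3}$.

(2) Give $A=\R^4/\mathbb Z^4$ the Euclidean metric and an orthogonal complex structure whose K\"ahler form is self-dual and not proportional to a rational form. The constant real $(1,1)$-forms are spanned by the K\"ahler form and the anti-self-dual forms. Thus every rational $(1,1)$-class is anti-self-dual and has non-positive square, so $A$ is not projective.

The anti-self-dual forms have an integral basis, which gives three line bundles $L_1,L_2,L_3$. The forms $\kappa_j$ span the trace-free Hermitian forms on $\C^2$. Hence the numbers $\kappa_j[x]$ all vanish only for $x=0$. Take $F=(\PP^1)^3$ with the product metric, which has positive holomorphic sectional curvature, and with $Z_j=w_j\,\partial/\partial w_j$. By Proposition \ref{prop-ex}, $H_g\geq0$, with positivity in all directions wherever every $w_j\neq0,\infty$. The fivefold $X$ is a tower of projectivized vector bundles over $A$, so it is K\"ahler. It contains a copy of $A$ as a section, so it is not projective.

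(3) Let $L$ be a line bundle of positive degree on an elliptic curve $A$, and let $0\neq s\in H^0(A,L)$. Let $p\colon S\to A$ be the ruled surface of (1), with its two sections $S_0$ and $S_\infty$. Put $N=K_{S/A}\otimes p^*L$ and $X_0=\PP(N\oplus\OO_S)$. Then $X_0\to A$ is the bundle associated with $L$ whose fiber is $F=\PP(K_{\PP^1}\oplus\OO)=\mathbb F_2$, for a $\C^*$-action lifting the standard one on $\PP^1$.

Hitchin \cite{Hit75} constructed a K\"ahler metric of positive holomorphic sectional curvature on $\mathbb F_2$ that is invariant under the compact torus of this toric surface. By Proposition \ref{prop-ex}, $X_0$ has a metric $g$ with $H_g\geq0$ that is positive in all directions over $S\setminus(S_0\cup S_\infty)$.

Choose a smooth function $\chi$ on $S$ equal to $0$ near $S_0$ and to $1$ near $S_\infty$. The relative form $dw/w$ is globally defined and holomorphic off these two sections. Hence
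\[
\lambda=\dbar\chi\otimes\frac{dw}w\otimes p^*s
\]
is a smooth $\dbar$-closed $N$-valued $(0,1)$-form, and it vanishes on a neighborhood $U$ of $S_0\cup S_\infty$. For $t\in\C$, the operator $\left(\begin{smallmatrix}\dbar&t\lambda\\0&\dbar\end{smallmatrix}\right)$ makes $N\oplus\OO_S$ into a holomorphic bundle $\mathcal E_t$. The projective threefolds $X_t=\PP(\mathcal E_t)$ are given by a smooth family of complex structures $J_t$ on one manifold, with $J_t=J_0$ over $U$.

Regard $g$ as a Riemannian metric, and put $g_t=\frac12\big(g+g(J_t\cdot,J_t\cdot)\big)$. Over $U$, the pair $(J_t,g_t)$ equals $(J_0,g)$. Over the compact set $S\setminus U$, the holomorphic sectional curvature stays positive for small $t$. So $g_t$ has quasi-positive holomorphic sectional curvature for small $t$.

On a fiber of $p$ we have $\int\dbar\chi\wedge dw/w=\pm2\pi\sqrt{-1}$. Hence the restriction of $\mathcal E_t$ to $p^{-1}(y)$, which is an extension of $\OO$ by $\OO(-2)$, splits exactly when $t\,s(y)=0$. Otherwise it is $\OO(-1)^{\oplus2}$. For $t\neq0$, the fibers of $X_t\to A$ are therefore $\mathbb F_2$ over the zeros of $s$ and $\PP^1\times\PP^1$ elsewhere.
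\end{proof}

The universal cover of the threefold in (3) is a family over $\C$ with non-isomorphic compact fibers. So it is not even biholomorphic to a product $\C^m\times F$ with $F$ compact.

\subsection{Proof of Theorem \ref{thm-alb}}

\begin{proof}
Put $\mathcal H=H^0(X,T_X^\vee)$, let $a\colon X\to A$ be the Albanese map, and identify the tangent spaces of $A$ with $\mathcal H^\vee$. Suppose that $Z=a(X)\neq A$. The constant vector fields tangent to $Z$ at all of its smooth points then form a proper subspace $\mathfrak s\subset\mathcal H^\vee$.

For $\alpha\in\mathcal H$, define a smooth vector field $v$ by $\alpha=\langle\,\cdot\,,v\rangle$. The Bochner formula gives
\begin{equation}\label{eq-one}
(dd^c|\alpha|^2)[v]=|D_v\alpha|^2+H(v)\geq0 .
\end{equation}
Let $N(\alpha)=\max_X|\alpha|^2$, and let $M_\alpha$ be the set where this maximum is attained. The function $N$ is convex, hence locally Lipschitz and differentiable almost everywhere. Suppose that it is differentiable at $\alpha$, and let $x\in M_\alpha$. The inequality $N(\alpha+t\alpha')\geq|\alpha+t\alpha'|^2(x)$ is an equality at $t=0$, so $dN_\alpha(\alpha')=2\re\alpha'(v_x)$. It follows that $c(\alpha)=da(v_x)\in\mathcal H^\vee$ does not depend on $x\in M_\alpha$.

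Take $0\neq\alpha'\in\mathcal H$ annihilated by $\mathfrak s$. If $c(\alpha)\in\mathfrak s$ for almost every $\alpha$, then $N$ is invariant under translation by $\alpha'$, which contradicts $N(\alpha')>N(0)$. So we can fix $\alpha$ with $c=c(\alpha)\notin\mathfrak s$.

Let $\omega_A$ be a flat K\"ahler form on $A$, and let $\theta\geq0$ be a constant $(1,1)$-form with kernel $\C c$. Since $c\notin\mathfrak s$, we have $\int_Z\theta^{\dim Z}>0$. On a K\"ahler resolution of $Z$, the class of $\theta$ thus contains a K\"ahler current \cite{DP04}. Pull back its potential to $X$ and extend it across the indeterminacy locus. We get a quasi-psh function $\psi\not\equiv-\infty$ and a number $\delta>0$ with
\[
dd^c\psi\geq a^*(\delta\omega_A-\theta).
\]
The open set $U=\{x\in X:a^*(\delta\omega_A-\theta)[v_x]>0\}$ contains $M_\alpha$, because $da(v)=c$ there. Choose $\varepsilon>0$ with $|\alpha|^2\leq N(\alpha)-2\varepsilon$ outside $U$. There is a point at which $\psi$ is finite and $|\alpha|^2>N(\alpha)-\varepsilon$. Since $\psi$ is bounded above, the function $\psi+K|\alpha|^2$ attains its maximum at some $x\in U$ when $K$ is large. At this point,
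\[
-K\,(dd^c|\alpha|^2)[v_x]\geq a^*(\delta\omega_A-\theta)[v_x]>0,
\]
which contradicts \eqref{eq-one}.
\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[Bon69]{Bon69} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969).

\bibitem[BS23]{BS23} K. Broder, J. Stanfield, \emph{A general Schwarz lemma for Hermitian manifolds}, preprint (2023).

\bibitem[BT25]{BT25} K. Broder, K. Tang, \emph{On Hermitian manifolds with vanishing curvature} (2025).

\bibitem[Cam92]{Cam92} F. Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).

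\bibitem[Chi13]{Chi13} I. Chiose, \emph{The K\"ahler rank of compact complex manifolds}, arXiv:1308.2043.

\bibitem[Chi14]{Chi14} I. Chiose, \emph{Obstructions to the existence of K\"ahler structures on compact complex manifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014).

\bibitem[DP04]{DP04} J.-P. Demailly, M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004).

\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[Hit75]{Hit75} N. Hitchin, \emph{On the curvature of rational surfaces}, Proc. Sympos. Pure Math. \textbf{27}, Part 2 (1975).

\bibitem[H\"or07]{Hor07} A. H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z. \textbf{256} (2007).

\bibitem[HSW81]{HSW81} A. Howard, B. Smyth, H. Wu, \emph{On compact K\"ahler manifolds of nonnegative bisectional curvature, I}, Acta Math. \textbf{147} (1981).

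\bibitem[HW20]{HW20} G. Heier, B. Wong, \emph{On projective K\"ahler manifolds of partially positive curvature and rational connectedness}, Doc. Math. \textbf{25} (2020).

\bibitem[KMM92]{KMM92} J. Koll\'ar, Y. Miyaoka, S. Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992).

\bibitem[LR26]{LR26} W. Lin, Y. Ren, \emph{Torsion algebras of Hermitian manifolds and rigidity}, arXiv:2608.29916.

\bibitem[Mat22]{Mat22} S. Matsumura, \emph{On projective manifolds with semi-positive holomorphic sectional curvature}, Amer. J. Math. \textbf{144} (2022).

\bibitem[Mat25]{Mat25} S. Matsumura, \emph{Fundamental groups of compact K\"ahler manifolds with semi-positive holomorphic sectional curvature}, arXiv:2502.00367.

\bibitem[Mok88]{Mok88} N. Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. \textbf{27} (1988).

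\bibitem[Ou25]{Ou25} W. Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[Pop14]{Pop14} D. Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, arXiv:1405.2518.

\bibitem[Tan24]{Tan24} K. Tang, \emph{Quasi-positive mixed curvature, vanishing theorems, and rational connectedness}, arXiv:2405.03895.

\bibitem[Tan26]{Tan26} K. Tang, \emph{Hermitian manifolds with nonpositive holomorphic sectional curvature}, arXiv:2607.23246.

\bibitem[Wan26]{Wan26} X. Wan, \emph{Positivity of the canonical bundle and Hermitian metrics with quasi-negative holomorphic sectional curvature}, arXiv:2610.08111.

\bibitem[Xia13]{Xia13} J. Xiao, \emph{Weak transcendental holomorphic Morse inequalities on compact K\"ahler manifolds}, arXiv:1308.2878.

\bibitem[Yan18]{Yan18} X. Yang, \emph{RC-positivity, rational connectedness and Yau's conjecture}, Camb. J. Math. \textbf{6} (2018).

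\bibitem[Yan20]{Yan20} X. Yang, \emph{RC-positive metrics on rationally connected manifolds}, Forum Math. Sigma \textbf{8} (2020); arXiv:1807.03510.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978).

\bibitem[ZZ23]{ZZ23} S. Zhang, X. Zhang, \emph{On the structure of compact K\"ahler manifolds with nonnegative holomorphic sectional curvature}, arXiv:2311.18779.

\bibitem[ZZ25]{ZZ25} S. Zhang, X. Zhang, \emph{Compact K\"ahler manifolds with partially semi-positive curvature}, arXiv:2504.13155.

\end{thebibliography}

\end{document}
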